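# A short proof of time analyticity for nonlocal parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Zeng and Zhang proved that solutions of $\partial_tu=Lu$, for a stable-like operator $L$ of order $\alpha$, are unique and analytic in time if they grow at most like $|x|^{\alpha-\varepsilon}$. They also bounded all time derivatives of the heat kernel $p_t$. We give a short proof of their theorem. The Chapman–Kolmogorov identity turns $|\partial_tp_t|\le (A/t)p_t$ into $|\partial_t^kp_t|\le(Ak/t)^kp_t$, with no convolution integral to estimate. Uniqueness follows from one explicit barrier, with no regularity theory. We also give short proofs of their three companion theorems.

## 1. The theorem and its background

Let $0<\alpha<2$. Let $\kappa$ be a Borel function on $\mathbb R^d\times\mathbb R^d$ such that, for some $\beta\in(0,1)$,
$$0<\kappa_0\le\kappa(x,z)=\kappa(x,-z)\le\kappa_1,\qquad |\kappa(x,z)-\kappa(y,z)|\le\kappa_2|x-y|^\beta .$$
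Put
$$L^\delta f(x)=\int_{|z|>\delta}\big(f(x+z)-f(x)\big)\frac{\kappa(x,z)}{|z|^{d+\alpha}}\,dz,\qquad Lf(x)=\lim_{\delta\downarrow0}L^\delta f(x).$$
Let $p_t(x,y)$ be the heat kernel of $L$. Write $P_tf(x)=\int p_t(x,y)f(y)\,dy$ and $P_0f=f$. Fix $\gamma=\alpha-\varepsilon\in(0,\alpha)$ and set
$$\|f\|=\sup_x\frac{|f(x)|}{1+|x|^\gamma},\qquad \rho_t(x,y)=\big(t^{1/\alpha}+|x-y|\big)^{-d-\alpha}.$$

By a *solution* we mean a continuous function $u$ on $[0,1]\times\mathbb R^d$ with $\sup_t\|u(t)\|<\infty$, such that $\partial_tu$ and $Lu$ exist and agree at every point of $(0,1]\times\mathbb R^d$. This includes every smooth solution with the stated growth. We use the convention $0^0=1$. Constants never depend on the order of differentiation.

**Theorem 1.** *There are constants $A,B\ge1$, depending only on $L$ and $\gamma$, with the following properties.*

**(a)** *For $k\ge0$, $0<t\le1$ and all $x,y$,*
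$$|\partial_t^kp_t(x,y)|\le\Big(\frac{Ak}{t}\Big)^kp_t(x,y)\le\frac{A^{k+1}k^k}{t^{k-1}}\,\rho_t(x,y).$$

**(b)** *If $f$ is continuous and $\|f\|<\infty$, then $u(t)=P_tf$ is the unique solution with $u(0)=f$. For $k\ge 0$ and $0<t\le1$,*
$$\|\partial_t^ku(t)\|\le B\,(Ak/t)^k\,\|f\|.\tag{1}$$
*The Taylor series of $u$ in time at any $t_0\in(0,1]$ converges to $u$ in the norm $\|\cdot\|$ for $|t-t_0|<t_0/(2eA)$. In particular, $u$ is analytic in time, with a radius independent of $x$.*

**(c)** *If $u$ is a solution with $\sup_t\|u(t)\|\le C_1$, then for $1-1/(2eA)<t\le1$,*
$$u(t,x)=\sum_{j\ge0}a_j(x)\frac{(t-1)^j}{j!},$$
*where $a_0=u(1)$, $a_{j+1}=La_j$, and $|a_j(x)|\le C_1(AB)^jj^j(1+|x|^\gamma)$.*

This contains the main theorem of Dong, Zeng and Zhang [6, Theorem 1.2] and the estimate in their Remark 1.4.

### Previous results

Chen and Zhang [4] constructed $p_t$ and proved two-sided bounds for it. They also proved a bound on its first time derivative and the analyticity of the semigroup on $L^p$, $1\le p<\infty$. These results were extended and refined in [9, 10]. For the fractional Laplacian and certain other translation-invariant operators, uniqueness and representation theorems for unbounded solutions are in [1, 3, 7, 8].

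For variable $\kappa$, the only proof of the full theorem that I know is the one in [6]. It proves the kernel estimate by induction, estimating a convolution of the profiles $\rho_t$ in two regimes and over two spatial regions. It proves uniqueness by testing the equation against a cut-off adjoint heat kernel. For $\alpha\ge1$, the resulting commutator is controlled by a weighted Lipschitz estimate. That estimate is derived from nonlocal Hölder estimates and the Dini–Schauder estimates of [5]. The cases $\alpha<1$, $\alpha=1$ and $\alpha>1$ are treated separately.

### What is new

The main contribution is the proof, which occupies Sections 2 and 3.

1. We compare the time derivatives with $p_t$ itself rather than with $\rho_t$. The convolution is then evaluated exactly by the semigroup identity. This gives the first inequality in (a), with the same constant $A$ for all $k$, on any measure space.
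2. A barrier replaces the adjoint kernel, the commutator, and all Hölder, Schauder and Lipschitz estimates. There are no cases in $\alpha$, and the solution need not be differentiable in $x$.
3. The same lemma gives the two manifold theorems of [6] (Section 4). One contour deformation gives the remaining theorem, on the fractional Laplacian (Section 5).

The ideas have classical sources. Lemma 2 is a pointwise form of the identity $T^{(k)}(t)=T'(t/k)^k$ from semigroup theory [11, Chapter 2]. For the fractional Laplacian, the first-order bound $|\partial_tp_t|\le Cp_t/t$ is familiar; see [3, 13]. The barrier argument is the Phragmén–Lindelöf method, and related nonlocal maximum principles appear in [4, 8, 10].

### What is quoted

As in [6], we start from the basic properties of the heat kernel, which go back to [4, Theorem 1.1]. We quote them from [9, Theorems 1.1(ii), 1.2(2)–(5),(8) and 1.4(iii)], in case (P3) with $J(z)=|z|^{-d-\alpha}$. There is $C_0\ge1$ such that:

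- **(K1)** $p$ is continuous on $(0,\infty)\times\mathbb R^d\times\mathbb R^d$, $\int p_t(x,y)\,dy=1$, and $p_{s+t}(x,y)=\int p_s(x,z)p_t(z,y)\,dz$.
- **(K2)** $C_0^{-1}t\rho_t\le p_t\le C_0t\rho_t$ for $0<t\le2$.
- **(K3)** $\partial_tp_t=L_xp_t$ everywhere, and $|L_x^\delta p_t|\le C_0\rho_t$ for $0<t\le2$ and $0<\delta\le1$.

The uniformity in $\delta$ is needed only to pass $L$ under an integral sign. Nothing else is quoted in the proof of Theorem 1. In particular, we use no result on higher time derivatives, analytic semigroups, or uniqueness of solutions.

## 2. One derivative controls all derivatives

For kernels on a measure space, write $(f*g)(x,y)=\int f(x,z)g(z,y)\,dz$.

**Lemma 2.** *Let $p_t(x,y)\ge0$, $0<t<T\le\infty$, be finite measurable kernels that are differentiable in $t$. Suppose that $p_{s+h}=p_s*p_h$ for $s+h<T$, and that $|\partial_tp_t|\le(A/t)p_t$. Then $p_t$ is smooth in $t$, and*
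$$|\partial_t^kp_t|\le(Ak/t)^kp_t\qquad(k\ge0).\tag{2}$$
*If $P_t|f|(x)<\infty$ for all $t\in(0,T)$, then $P_tf(x)$ may be differentiated in $t$ under the integral sign any number of times, and*
$$|\partial_t^kP_tf(x)|\le(Ak/t)^kP_t|f|(x).\tag{3}$$

*Proof.* By hypothesis $t^Ap_t$ is nondecreasing in $t$, so
$$p_t\le(b/a)^Ap_b\qquad(0<a\le t\le b<T).\tag{4}$$

Suppose (2) holds up to order $k\ge1$. Differentiating $p_{s+h}=p_s*p_h$ first $k$ times in $s$ and then once in $h$ gives
$$p^{(k+1)}_{s+h}=p^{(k)}_s*p'_h .$$
To justify this, choose $s'>s$ and $h'>h$ with $s'+h'<T$. By (4) and the induction hypothesis, every differentiated integrand is bounded near $(s,h)$ by a constant times the integrable function $z\mapsto p_{s'}(x,z)p_{h'}(z,y)$.

Now take $h=t/(k+1)$ and $s=kh$. Then
$$|p_t^{(k+1)}|\le\Big(\frac{Ak}{s}\Big)^k\frac Ah\;p_s*p_h=\Big(\frac{A(k+1)}t\Big)^{k+1}p_t .$$
This proves (2). The last assertion follows from (2), (4) and dominated convergence. ∎

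## 3. Proof of Theorem 1

### Step 1. Derivative bounds and analyticity

Put $A=C_0^2$. By (K2) and (K3), for $0<t\le2$ and $0<\delta\le1$,
$$|L_x^\delta p_t|\le(A/t)p_t,\qquad\text{and hence}\qquad|\partial_tp_t|\le(A/t)p_t .\tag{5}$$
Lemma 2 with $T=2$, followed by (K2), proves (a).

By (K2) and the substitution $y=x+t^{1/\alpha}z$,
$$\int p_t(x,y)|x-y|^\gamma dy\le C_0t^{\gamma/\alpha}\int\frac{|z|^\gamma\,dz}{(1+|z|)^{d+\alpha}}=Ct^{\gamma/\alpha}.\tag{6}$$
Since $|y|^\gamma\le2|x|^\gamma+2|x-y|^\gamma$, there is $B\ge1$ such that $\|P_t|f|\,\|\le B\|f\|$ for all Borel $f$ and $0<t\le2$. So (3) gives (1) for $u=P_tf$ on $(0,2)$.

If $|t-t_0|<t_0/(2eA)$, all times between $t$ and $t_0$ lie in $(t_0/2,2)$. By (1) and $k^k\le e^kk!$, the Taylor remainder of order $k$ has norm at most
$$B\|f\|\,\big(2eA|t-t_0|/t_0\big)^k,$$
which tends to $0$.

### Step 2. $P_tf$ is a solution

Let $f$ be Borel with $\|f\|<\infty$. Since $\|P_t|f|\,\|<\infty$ and $\gamma<\alpha$, Fubini's theorem gives
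$$L^\delta P_tf(x)=\int L_x^\delta p_t(x,y)f(y)\,dy.$$
Let $\delta\downarrow0$, using (5) for domination. By (K3) and Lemma 2,
$$LP_tf=\partial_tP_tf\qquad(0<t<2).\tag{7}$$

The function $P_tf(x)$ is jointly continuous for $t>0$ by (K1), (K2) and dominated convergence. Suppose now that $f$ is continuous. Given $x_0$ and $\lambda>0$, there is $N$ with $|f(y)-f(x_0)|\le\lambda+N|y-x_0|^\gamma$ for all $y$. By (K1) and (6),
$$|P_tf(x)-f(x_0)|\le\lambda+CN\big(|x-x_0|^\gamma+t^{\gamma/\alpha}\big).$$
So $P_tf(x)$ is also continuous at $(0,x_0)$.

### Step 3. Uniqueness

Fix $\theta\in(\gamma,\alpha)$ and let $\Phi(x)=(1+|x|^2)^{\theta/2}$. The function $s\mapsto s^{\theta/2}$ is concave and subadditive, and it is $1$-Lipschitz on $[1,\infty)$. With the parallelogram law, this gives
$$\frac{\Phi(x+z)+\Phi(x-z)}2\le(1+|x|^2+|z|^2)^{\theta/2}\le\Phi(x)+\min(|z|^2,|z|^\theta).$$
Since $\kappa$ is even in $z$ and $\Phi$ is smooth with growth of order $\theta<\alpha$, the principal value $L\Phi$ exists, and
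$$L\Phi\le K:=\kappa_1\int\frac{\min(|z|^2,|z|^\theta)}{|z|^{d+\alpha}}\,dz<\infty .$$

Let $w$ be the difference of two solutions with the same initial value. For $\lambda>0$, put
$$W=w-\lambda(\Phi+2Kt).$$
Then $W<0$ at $t=0$. Since $\theta>\gamma$, we also have $W\to-\infty$ as $|x|\to\infty$, uniformly in $t$.

If $W$ were positive somewhere, it would attain its maximum over $[0,1]\times\mathbb R^d$ at a point with $t>0$. At that point $\partial_tW\ge0$ and $LW\le0$. This contradicts
$$\partial_tW-LW=-\lambda(2K-L\Phi)\le-\lambda K<0 .$$
Thus $W\le0$, and letting $\lambda\downarrow0$ gives $w\le0$. The same argument applies to $-w$, so $w=0$. This completes the proof of (b).

### Step 4. The Taylor coefficients

By (b), $u=P_tu(0)$, and this formula extends $u$ to $t<2$. Put $a_j=\partial_t^ju(1)$. The expansion in (c) and the bounds for $j\ge1$ follow from (b). The bound for $j=0$ is the hypothesis.

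By (K1), $u(s+h)=P_hu(s)$. Differentiate $j$ times in $s$ at $s=\frac12$, using (1) for domination:
$$\partial_t^ju(\tfrac12+h)=P_hg,\qquad g=\partial_t^ju(\tfrac12),\quad\|g\|<\infty .$$
Applying (7) to $g$ at $h=\frac12$ gives $La_j=a_{j+1}$. ∎

The proof of the main theorem is complete. The remaining two sections treat the companion theorems of [6].

## 4. Manifolds

Let $M$ be a complete Riemannian manifold satisfying volume doubling and the scale-invariant $L^2$ Poincaré inequality on all balls. Let $E_s(x,y)$ be its heat kernel. For $0<\alpha<2$, let $\eta_t$ be the probability density on $(0,\infty)$ with Laplace transform $e^{-t\lambda^{\alpha/2}}$. The fractional heat kernel of order $\alpha$ is
$$p_t=\int_0^\infty E_s\,\eta_t(s)\,ds=\int_0^\infty E_{t^{2/\alpha}s}\,\eta_1(s)\,ds.\tag{8}$$
It satisfies $p_{s+t}=p_s*p_t$, because $(E_s)$ and $(\eta_t)$ are semigroups. Write
$$r=\operatorname{dist}(x,y),\qquad V(a)=|B(x,a)|,\qquad R=r+t^{1/\alpha},\qquad H_t(x,y)=\frac{t}{R^\alpha V(R)} .$$

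We use the same classical inputs as [6]. The first is the Gaussian estimate [12, Theorem 5.4.12]:
$$E_s\ge\frac{c\,e^{-Cr^2/s}}{V(\sqrt s)},\qquad E_s+s|\partial_sE_s|\le\frac{Ce^{-cr^2/s}}{V(\sqrt s)} .\tag{9}$$
The second is the estimate for the stable subordinator (see [2, Section 3]): for some $s_0\ge1$,
$$\eta_t(s)\le Cts^{-1-\alpha/2}e^{-ts^{-\alpha/2}}\quad(s>0),\qquad \eta_t(s)\ge cts^{-1-\alpha/2}\quad(s\ge s_0t^{2/\alpha}).\tag{10}$$

**Theorem 3.** *For all $t>0$ and $k\ge0$,*
$$cH_t\le p_t\le CH_t,\qquad|\partial_t^kp_t|\le(Ak/t)^kp_t .$$
*If $o\in M$, $0<\gamma<\alpha$, and $f$ is measurable with $|f|\le C_1(1+\operatorname{dist}(\cdot,o)^\gamma)$, then*
$$|\partial_t^kP_tf(x)|\le CC_1(Ak/t)^k\big(1+\operatorname{dist}(x,o)^\gamma+t^{\gamma/\alpha}\big).$$
*In particular, $P_tf(x)$ is analytic in $t>0$, with a radius independent of $x$.*

Since $R^\alpha$ is comparable to $r^\alpha+t$ and $k^k\le e^kk!$, this contains [6, Theorems 1.7 and 1.8].

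*Proof.* For the lower bound, restrict the first integral in (8) to $s_0R^2\le s\le2s_0R^2$. On this interval, (9), (10) and doubling give $E_s\ge c/V(R)$ and $\eta_t(s)\ge ctR^{-2-\alpha}$. Hence $p_t\ge cH_t$.

By doubling, there is $N$ such that $V(a)/V(a\sqrt\sigma)\le C(1+\sigma^{-N})$ for all $a,\sigma>0$. Together with (9) and (10), this allows differentiation of the second integral in (8), and we obtain
$$p_t+t|\partial_tp_t|\le C\int_0^\infty\frac{e^{-cr^2/s}}{V(\sqrt s)}\,\eta_t(s)\,ds .$$
Substitute $s=R^2\sigma$ and use (10). Since $r\ge R/2$ or $t^{1/\alpha}\ge R/2$, the right side is at most
$$CH_t\int_0^\infty(1+\sigma^{-N})\Big(e^{-c/(4\sigma)}+e^{-(4\sigma)^{-\alpha/2}}\Big)\frac{d\sigma}{\sigma^{1+\alpha/2}}\le C'H_t .$$
Thus $p_t\le C'H_t$. The lower bound also gives $|\partial_tp_t|\le(A/t)p_t$ for some $A$, so Lemma 2 applies with $T=\infty$.

For $j\ge0$, the upper bound and doubling show that the shell $\{y:2^j\le Rt^{-1/\alpha}<2^{j+1}\}$ has mass at most $C2^{-j\alpha}$ for $p_t(x,y)\,dy$. Summing over $j$ gives
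$$\int p_t\,dy\le C,\qquad\int p_t\,r^\gamma\,dy\le Ct^{\gamma/\alpha}.$$
By the triangle inequality, $P_t|f|(x)\le CC_1(1+\operatorname{dist}(x,o)^\gamma+t^{\gamma/\alpha})$. Now apply (3). Analyticity follows as in Step 1. ∎

The proof in [6] also needs bounds on all time derivatives of $E_s$, a parabolic mean value inequality, and an estimate for compositions of analytic functions. None of these is used here.

## 5. The fractional Laplacian

For any $\alpha>0$, let
$$q_t(x)=(2\pi)^{-d}\int_{\mathbb R^d} e^{-t|\xi|^\alpha+ix\cdot\xi}\,d\xi .$$

**Theorem 4** ([6, Theorem 1.5]). *There is $C=C(d,\alpha)$ such that, for $k\ge1$ and $t>0$,*
$$|\partial_t^kq_t(x)|\le\min\left\{\frac{C^{k\alpha+1}(k\alpha)^{k\alpha}}{|x|^{k\alpha+d}},\ \frac{C\,\Gamma(k+d/\alpha)}{t^{k+d/\alpha}}\right\},$$
$$|\nabla^kq_t(x)|\le\min\left\{\frac{C^{k+\alpha+1}(k+\alpha)^{k+\alpha}\,t}{|x|^{k+\alpha+d}},\ \frac{C\,\Gamma((k+d)/\alpha)}{t^{(k+d)/\alpha}}\right\}.$$
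*For $x\ne0$, all derivatives extend continuously to $t=0$.*

Thus $q$ is analytic in $t>0$ and in $x\neq0$, and it is of Gevrey order $1/\alpha$ in $x$ when $t>0$. For $x\ne0$ it is of Gevrey order $\alpha$ in $t\ge0$, and hence analytic up to $t=0$ if $\alpha\le1$.

*Proof.* Fix integers $k,n\ge0$ with $m=k\alpha+n>0$. Then $D:=\partial_t^k\nabla^nq_t(x)=\int g(\xi)\,d\xi$, where
$$g(\zeta)=(2\pi)^{-d}(-\psi(\zeta))^k(i\zeta)^{\otimes n}e^{-t\psi(\zeta)+ix\cdot\zeta},\qquad\psi(\zeta)=\Big(\sum_j\zeta_j^2\Big)^{\alpha/2},$$
with the principal branch. Taking absolute values gives $|D|\le C\,\Gamma(\frac{m+d}\alpha)\,t^{-(m+d)/\alpha}$. This proves the second bound in each minimum.

Let $x\ne0$ and $\nu=x/|x|$. For $z\in\mathbb C$ and real $\xi\ne0$, put $\zeta=\xi+z|\xi|\nu$. Then
$$\Big|\sum_j\zeta_j^2-|\xi|^2\Big|\le(2|z|+|z|^2)|\xi|^2.$$
So there is $b=b(\alpha)\in(0,\frac16)$ such that, for $|z|<2b$, the function $\psi(\zeta)$ is holomorphic in $z$ and $|\psi(\zeta)-|\xi|^\alpha|\le\frac12|\xi|^\alpha$. Define
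$$F(z)=\int g\big(\xi+z|\xi|\nu\big)\Big(1+z\,\frac{\nu\cdot\xi}{|\xi|}\Big)\,d\xi\qquad(|z|<2b,\ \operatorname{Im}z\ge0).$$
The integrand is bounded in norm by
$$2^{k+n+1}|\xi|^m\exp\big(-\tfrac t2|\xi|^\alpha-|x||\xi|\operatorname{Im}z\big).$$
Hence $F$ is continuous on this half-disc and holomorphic in its interior.

For real $z$, the map $\xi\mapsto\xi+z|\xi|\nu$ is the identity plus a contraction. It is therefore a diffeomorphism of $\mathbb R^d\setminus\{0\}$, with Jacobian $1+z\,\nu\cdot\xi/|\xi|$. Thus $F(z)=D$ for real $z$. Schwarz reflection applied to $F-D$, together with the identity theorem, gives $F\equiv D$. Evaluating at $z=ib$, we find
$$|\partial_t^k\nabla^nq_t(x)|\le2^{k+n+1}\int|\xi|^me^{-b|x||\xi|}\,d\xi\le\frac{C^{m+1}m^m}{|x|^{m+d}}.\tag{11}$$
Here we used $k+n\le m\max(1,1/\alpha)$ and $\Gamma(m+d)\le C^{m+1}m^m$. The case $n=0$ is the first bound for $\partial_t^kq_t$.

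By (11), $q$ and each of its derivatives are Lipschitz in $t\in(0,\infty)$, locally uniformly in $x\ne0$. They therefore converge locally uniformly on $\{x\neq0\}$ as $t\downarrow0$. Since $q_t$ tends to the Dirac mass at $0$ in distributions, the limit of $\nabla^nq_t$ on $\{x\ne0\}$ is zero. Integrating (11) with $k=1$ over $(0,t)$ gives the first bound for $\nabla^nq_t$. ∎
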